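\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theorembodyfont{\rm}
\newtheorem{example}{Example}
\def\qed{\nobreak\hfill $\square$\medskip}
\def\proof{\noindent{\it Proof.} }
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\bbbr{{\mathbb R}}
\def\bbbc{{\mathbb C}}
\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}\,}
\def\Diag{\mathrm{Diag}\,}
\def\id{\mathrm{id}}
\def\im{\mathrm{i}}
\def\one{{\mathbf 1}}
\def\iA{{\mathcal A}}
\def\iB{{\mathcal B}}
\def\iN{{\mathcal N}}
\def\tJ{\widetilde J}
\def\ot{\otimes}

\begin{document}
\centerline{\LARGE {\bf Efficient quantum tomography beyond}}
\medskip
\centerline{\LARGE {\bf complementary and symmetric measurements}}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We minimize the determinant of the average covariance matrix in the tomography of an $n$-level system, when $m$ parameters are known and the mean $\rho_0$ of the prior distribution need not be maximally mixed. Petz and Ruppert conjectured that a conditional SIC-POVM is optimal whenever it exists. We find the exact condition for this. For a known diagonal and an isotropic prior it reads $\Tr\rho_0^2\le 1/(n-1)$, so the conjecture holds near the centre of the state space and fails in general, already for a qutrit. We then construct, for every $n$ and every invertible $\rho_0$, a POVM whose efficiency among all POVMs is at least $1-3/n-m/n^2$, under a mild condition on the prior. The same method determines the attainable single-copy Cram\'er--Rao bound for the Hilbert--Schmidt and Bures errors at every invertible state, up to a factor $1-6/(n-1)$. The worst-case Bures error is asymptotically $4/3$ times the Gill--Massar bound.

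\medskip\noindent
{\bf Key words and phrases:} state estimation, experiment design, conditional SIC-POVM, Fisher information, Gill--Massar bound, completely positive matrix, Cauchy matrix.
\end{abstract}

\section{Introduction}

The accuracy of quantum state tomography depends on the measurement, and the best choice depends on what is known in advance. If nothing is known, the answer is very symmetric. Wootters and Fields \cite{WF} arrived at mutually unbiased bases. Scott \cite{Scott} arrived at tight informationally complete POVMs, of which the symmetric informationally complete (SIC) POVMs have the fewest outcomes.

Petz and Ruppert \cite{PR} allowed some parameters to be known and used the determinant of the average covariance matrix as the figure of merit. Assuming that the minimizer is symmetric, they obtained the SIC-POVM for full tomography and a three-outcome POVM for a qubit with known diagonal. They introduced conditional SIC-POVMs as a common generalization and conjectured that these are optimal whenever they exist. Numerical support was reported in \cite{PR2}. Petz, Ruppert and Sz\'ant\'o \cite{PRS} proved optimality for the Hilbert--Schmidt error averaged over the whole unitary group, and constructed examples with known diagonal when $n-1$ is a prime power. That average also moves the known parameters, so their actual values play no role in it.

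When the known values are kept fixed, the mean state $\rho_0$ is no longer $I/n$, and one has to optimize the Fisher information at a general mixed state. This problem is solved for qubits \cite{GM,EN,Suzuki}, for pure states \cite{Li} and, recently, for spin-factor models \cite{Yam}. For general mixed states the standard tool is the inequality of Gill and Massar \cite{GM}, but the measurement it suggests does not exist for $n\ge3$ unless the state is maximally mixed \cite{ZH}. The attainable bound is a conic program \cite{HO} with no known general solution. The best general estimate that we know places it within a factor $2$ of the Gill--Massar bound for the Hilbert--Schmidt error; see \cite{Zhu} and the discussion in \cite{Das}. For the determinant, particular strategies were compared in \cite{EN}.

This paper decides the conjecture of \cite{PR} and finds what should replace the symmetric measurements where it fails. The main result is Theorem \ref{T:main}. It gives an explicit POVM, built from a Cauchy matrix, whose efficiency tends to $1$ with the dimension, uniformly in $\rho_0$, as long as the number of known parameters is $o(n^2)$. No SIC-POVM needs to exist and no symmetry of the competing measurements is assumed. For the Hilbert--Schmidt error, Theorem \ref{T:trace} reduces the factor $2$ to $1+O(1/n)$.

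Section 2 fixes the notation. Section 3 expresses the figure of merit by the Fisher information and contains a simple counterexample to the conjecture. The exact condition of optimality is found in Section 4 for known subspaces and in Section 5 for known subalgebras. The nearly optimal POVM is constructed in Section 6. The Hilbert--Schmidt and Bures errors are treated in Section 7, and Section 8 concludes.

\section{Basic concepts}

Let $n\ge2$. The self-adjoint $n\times n$ matrices form a real Hilbert space with $\la X,Y\ra=\Tr XY$. We fix an orthogonal decomposition
$$
\bbbr I\oplus\iA\oplus\iB,\qquad \dim\iA=m,\qquad \dim\iB=k=n^2-1-m\ge1,
$$
and write $X_\iA$, $X_\iB$ for the components of $X$. The component $\rho_\iA=r$ of the state is known and $\rho_\iB$ is to be estimated. We say that a unital $*$-subalgebra $\iN\subset M_n(\bbbc)$ is known if $\bbbr I\oplus\iA$ is its self-adjoint part.

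A prior is a probability measure $\mu$ on the states with $\rho_\iA=r$. Its mean $\rho_0$ is always assumed to be invertible, and we choose the basis so that
$$
\rho_0=\Diag(\lambda),\qquad \lambda=(\lambda_1,\dots,\lambda_n).
$$
For a self-adjoint $Y$ put
$$
v(Y)=\int\big(\Tr(\rho-\rho_0)Y\big)^2\,d\mu(\rho).
$$
The covariance of the prior is the operator $\Gamma$ on $\iB$ with $v(Y)=\la Y_\iB,\Gamma Y_\iB\ra$. The prior is \emph{isotropic} if $\rho_0=I/n+r$ and $\Gamma$ is a multiple of the identity.

A POVM $E$ is a finite family of non-zero matrices $E_i\ge0$ with sum $I$. We write $p_i=\Tr\rho_0E_i$. An estimator assigns $Q_i\in\iB$ to the outcome $i$. It is unbiased if $\sum_i(\Tr\rho E_i)Q_i=\rho_\iB$ for every state with $\rho_\iA=r$. Averaging over repeated measurements only divides the covariance by their number, so we consider one measurement.

Following \cite{Scott,PRS}, we call $E$ \emph{conditionally tight} if $E_i=t_iP_i$ with rank-one projections $P_i$ and
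\begin{equation}\label{E:tight}
(P_i)_\iA=0,\qquad \sum_i t_i\,|(P_i)_\iB\ra\la(P_i)_\iB|=\frac{n-1}{k}\,\id_\iB .
\end{equation}
A \emph{conditional SIC-POVM} consists of $k+1$ matrices $nP_i/(k+1)$, where the $P_i$ are rank-one projections, $(P_i)_\iA=0$, and $\Tr P_iP_j$ is constant for $i\ne j$. The vectors $(P_i)_\iB$ then form a regular simplex, so (\ref{E:tight}) holds. Conversely, a conditionally tight POVM with $k+1$ outcomes is a conditional SIC-POVM \cite[Theorem 1]{PRS}.

A real matrix is \emph{completely positive} if it is a finite sum of matrices $yy^T$, where the vectors $y$ have non-negative entries. These matrices form a closed convex cone \cite{BS}. The vector $(1,\dots,1)$ is denoted by $\one$, and $e_a$, $e_{ab}$ are the basis vectors and the matrix units.

\section{The average covariance and the Fisher information}

The Fisher information of $E$ at $\rho_0$ is the operator $\tJ=\tJ(E)$ on the self-adjoint matrices given by
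$$
\la X,\tJ X\ra=\sum_i\frac{(\Tr E_iX)^2}{p_i}.
$$
Let $J=J(E)$ be its compression to $\iB$. Choosing at random between two POVMs, and recording the choice, takes the convex combination of their informations. By the Schwarz inequality, splitting an $E_i$ into positive summands can only increase $\tJ$. Hence upper bounds for the information need to be checked only for rank-one POVMs.

We recall the best unbiased estimator, cf.\ \cite{Scott,DP}. Put $R_i=Q_i-(\rho_0)_\iB$. As $\rho_0$ is invertible, unbiasedness means that $\sum_ip_iR_i=0$ and $\sum_i|R_i\ra\la(E_i)_\iB|=\id$. In particular $J$ is invertible. If $R_i=J^{-1}(E_i)_\iB/p_i+R_i'$, then $\sum_i|R_i'\ra\la(E_i)_\iB|=0$, and the average covariance is
$$
\sum_ip_i|R_i\ra\la R_i|-\Gamma=J^{-1}-\Gamma+\sum_ip_i|R_i'\ra\la R_i'| .
$$
The choice $R_i'=0$ is unbiased. So the quantity to be minimized is
\begin{equation}\label{E:D}
D(E)=\det\big(J(E)^{-1}-\Gamma\big),
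\end{equation}
with $D(E)=\infty$ for singular $J(E)$. For $k+1$ outcomes the unbiased estimator is unique, and $D$ is the figure of merit of \cite{PR}. A POVM is called \emph{optimal} if it minimizes $D$ among all POVMs.

If $\rho_0=I/n+r$ and $E$ is conditionally tight, then $p_i=t_i/n$ and
\begin{equation}\label{E:Jtight}
J(E)=\frac{n(n-1)}{k}\,\id .
\end{equation}
This does not depend on $r$. Other POVMs can profit from the known values, as the next example shows.

\begin{example}\label{X:min}
Let the diagonal be known, so that $k=n(n-1)$, and let the prior be invariant under diagonal unitaries. Then $\rho_0=I/n+r$, and $\Gamma$ multiplies the $(a,b)$ entry of a matrix by
\begin{equation}\label{E:gamma}
\gamma_{ab}=\int|\rho_{ab}|^2d\mu(\rho)\le\lambda_a\lambda_b\le\frac14\qquad(a\ne b).
\end{equation}
A conditional SIC-POVM has $J=\id$, so $D\ge(3/4)^k$.

Now let $c=1/(4n-4)$. For $a<b$ take the matrices $c|\psi\ra\la\psi|$ with $\psi=e_a+e_b$ and $\psi=e_a+\im e_b$. Their sum is at most $I$, and one more element completes them to a POVM with $k+1$ outcomes. Leaving out the contribution of the last element, we see that $J$ dominates the entrywise multiplication by $2c/(\lambda_a+\lambda_b)$. For $\lambda=(1-(n-1)\eps,\eps,\dots,\eps)$ this gives
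$$
D\le(2n-2)^k(2\eps)^{(n-1)(n-2)} .
$$
If $n\ge3$, this tends to $0$ with $\eps$. So a conditional SIC-POVM can be worse by an arbitrarily large factor than a POVM with the same number of outcomes. For a qutrit, $\eps=10^{-3}$ already disproves the conjecture. \qed
\end{example}

Every prior satisfies $v(Y)\le\Tr\rho_0Y^2$. We call a prior \emph{admissible} if
\begin{equation}\label{E:adm}
v(Y)\le\tfrac12\Tr\rho_0Y^2\qquad\mbox{for all self-adjoint }Y .
\end{equation}
The point mass at $\rho_0$ is admissible, and so is any prior after shrinking it towards its mean by the factor $1/\sqrt2$. The invariant priors used with POVMs in \cite{PR} are covered by the following lemma.

\begin{lemma}\label{L:adm}
The prior is admissible in both of these cases.
\begin{enumerate}
\item[(a)] A subalgebra $\iN$ is known and $\mu$ is invariant under the unitaries of its commutant $\iN'$.
\item[(b)] $k\ge2$ and the distribution of $\rho-\rho_0$ is invariant under the orthogonal group of $\iB$.
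\end{enumerate}
\end{lemma}

\proof
(a) Here $\rho_0\in\iN$, and both sides of (\ref{E:adm}) are invariant under conjugation by the unitaries of $\iN'$. Adding a self-adjoint element of $\iN$ to $Y\in\iB$ leaves $v(Y)$ unchanged and does not decrease $\Tr\rho_0Y^2$. So let $Y\in\iB$.

Write $\iN=\bigoplus_jM_{d_j}\ot I_{m_j}$, and let $f_1,f_2,\dots$ be the projections $I_{d_j}\ot e_{ii}$ of all blocks. Put $Z_{ab}=f_aYf_b$, $Y'=\sum_{a\ne b}Z_{ab}$ and $Y''=Y-Y'$. Averaging over the unitaries $\sum_az_af_a$ shows that both sides of (\ref{E:adm}) split into the contributions of $Y'$ and $Y''$, and that
$$
v(Y')=\sum_{a\ne b}\int|\Tr\rho Z_{ab}|^2\,d\mu(\rho).
$$
For $Z=Z_{ab}$, the Schwarz inequality bounds $|\Tr\rho Z|^2$ both by $\Tr\rho f_a\,\Tr\rho Z^*Z$ and by $\Tr\rho f_b\,\Tr\rho ZZ^*$. Take the geometric mean and use $\Tr\rho(f_a+f_b)\le1$ to get
$$
|\Tr\rho Z|^2\le\tfrac14\Tr\rho(Z^*Z+ZZ^*).
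$$
Summation and integration give (\ref{E:adm}) for $Y'$.

In the $j$th block $Y''$ has the form $\sum_iK_i\ot e_{ii}$, and $\sum_iK_i=0$ because $Y''\perp\iN$. Conjugation by the Fourier matrices of the factors $\bbbc^{m_j}$ therefore turns $Y''$ into a matrix with $f_aY''f_a=0$ for all $a$. The previous estimate applies to it.

(b) We may assume $Y_\iB\ne0$. For $\rho$ in the support let $R=\|\rho-\rho_0\|$. Then $\rho_\pm=\rho_0\pm RY_\iB/\|Y_\iB\|$ are states, so
$$
R^2\|Y_\iB\|^2\le\tfrac12\sum_\pm(\Tr\rho_\pm Y)^2\le\Tr\rho_0Y^2 .
$$
It remains to note that $v(Y)=k^{-1}\|Y_\iB\|^2\int R^2d\mu$. \qed

\begin{lemma}\label{L:T}
For an admissible prior and any POVM, $T=J^{1/2}\Gamma J^{1/2}$ satisfies $0\le T\le\frac12\id$ and $\Tr T\le n-1$.
\end{lemma}

\proof
Given $X\in\iB$, let $y_i=\Tr(E_iX)/p_i$ and $Y=\sum_iy_iE_i$. Then $Y_\iB=JX$ and
$$
\sum_iy_i^2E_i-Y^2=\sum_i(y_iI-Y)E_i(y_iI-Y)\ge0.
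$$
So (\ref{E:adm}) gives $\la JX,\Gamma JX\ra\le\frac12\sum_ip_iy_i^2=\frac12\la X,JX\ra$, which is the first claim. Since $(\Tr\rho E_i)^2\le\Tr E_i\,\Tr\rho E_i$, we also have
$$
\Tr T=\sum_i\frac{v(E_i)}{p_i}\le\sum_i(\Tr E_i-p_i)=n-1 .
$$
\qed

The function (\ref{E:D}) is not convex in $J$ in general, but its logarithm is convex on the range allowed by Lemma \ref{L:T}. This gives a version of the equivalence theorem of Kiefer and Wolfowitz \cite{KW}.

\begin{lemma}\label{L:equiv}
Let the prior be admissible, let $J=J(E)$ be invertible and put $G=(J-J\Gamma J)^{-1}$. Then $E$ is optimal if and only if $\Tr GJ(E')\le\Tr GJ$ for every POVM $E'$. All optimal POVMs have the same $J$.
\end{lemma}

\proof
Let $\Delta=J(E')-J\ne0$. The operator $J_t=J+t\Delta$ belongs to a mixture of $E$ and $E'$, and it is invertible for $0\le t<1$. The function $\varphi(t)=\log\det(J_t^{-1}-\Gamma)$ has $\varphi'(0)=-\Tr G\Delta$. So it is enough to prove that $\varphi''(t)>0$ for $0<t<1$.

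Put $T=J_t^{1/2}\Gamma J_t^{1/2}$, $L=T(\id-T)^{-1}$ and $Z=J_t^{-1/2}\Delta J_t^{-1/2}$. Then
$$
\varphi(t+u)-\varphi(t)=\log\det(\id-uLZ)-\log\det(\id+uZ).
$$
In an eigenbasis of $L$ we get $\varphi''(t)=\sum_{i,j}(1-l_il_j)Z_{ij}^2$, where $0\le l_i\le1$ by Lemma \ref{L:T}. If this vanishes, then $Z$ is supported on the eigenspace of $T$ for the eigenvalue $1/2$. For a non-zero eigenvalue $z$ of $Z$, the operator $\Gamma J_{t+u}$ then has the eigenvalue $(1+uz)/2$. For small $u$ with $uz>0$ this contradicts Lemma \ref{L:T}. \qed

\section{The optimality of conditional SIC-POVMs}

Let the prior be admissible and isotropic, and let $E$ be conditionally tight. By (\ref{E:Jtight}) the operator $G$ is a positive multiple of the identity. So $E$ is optimal exactly when
\begin{equation}\label{E:trJ}
\Tr J(E')\le n(n-1)\qquad\mbox{for every POVM }E'.
\end{equation}

The trace can be computed in terms of the quadratic form
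$$
q(Y)=\|Y_\iA\|^2-n(n-1)(\Tr rY)^2 .
$$
Let $Y\ge0$ have rank one, $\Tr Y=t$ and $\Tr rY=u$. Then $\Tr\rho_0Y=t/n+u$ and
$$
\|Y_\iB\|^2=\frac{n-1}{n}\,t^2-\|Y_\iA\|^2=n(n-1)\Big(\frac tn-u\Big)\Big(\frac tn+u\Big)-q(Y).
$$
Divide by $\Tr\rho_0Y$ and sum over the elements of a rank-one POVM $E'$. The numbers $t$ add up to $n$ and the numbers $u$ to $0$, hence
\begin{equation}\label{E:id}
\Tr J(E')=n(n-1)-\sum_i\frac{q(E_i')}{\Tr\rho_0E_i'} .
\end{equation}
If $q\ge0$ on the rank-one projections, then (\ref{E:trJ}) follows.

Suppose instead that $q(P)<0$ for a rank-one projection $P$. For small $t>0$ consider the POVM with elements
$$
tP\qquad\mbox{and}\qquad (I-tP)^{1/2}E_i(I-tP)^{1/2}.
$$
The $\iA$-components of the latter are $O(t)$, so they contribute $O(t^2)$ to the sum in (\ref{E:id}). The first element contributes $tq(P)/\Tr\rho_0P<0$. Thus (\ref{E:trJ}) fails.

The Schwarz inequality gives
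$$
q(Y)\ge\big(1-n(n-1)\|r\|^2\big)\|Y_\iA\|^2,\qquad \|r\|^2=\Tr\rho_0^2-\frac1n .
$$
So $q\ge0$ whenever $\Tr\rho_0^2\le1/(n-1)$.

Assume that this last inequality is strict, and let $E'$ be another optimal POVM. By Lemma \ref{L:equiv} it satisfies (\ref{E:Jtight}). Split its elements into rank-one pieces $Y$. By (\ref{E:id}), all pieces have $Y_\iA=0$ and the splitting does not increase $\Tr J$. Equality in the Schwarz inequality means that the pieces of one element have the same $Y_\iB/\Tr\rho_0Y$. Since $Y_\iA=0$, they are proportional. So $E'$ has rank one and is conditionally tight. We have proved the following.

\begin{theorem}\label{T:sic}
Let the prior be admissible and isotropic. A conditionally tight POVM, in particular a conditional SIC-POVM, is optimal if and only if
$$
n(n-1)(\Tr rP)^2\le\|P_\iA\|^2
$$
for every rank-one projection $P$. This holds whenever $\Tr\rho_0^2\le1/(n-1)$. If $\Tr\rho_0^2<1/(n-1)$ and a conditionally tight POVM exists, then the optimal POVMs are exactly the conditionally tight ones.
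\end{theorem}

The function $\Tr J^{-1}$ is convex and also has a scalar gradient at (\ref{E:Jtight}). Therefore the same criterion decides optimality for the Hilbert--Schmidt error.

\begin{example}
If nothing is known and the prior is unitarily invariant, then $\rho_0=I/n$ and the prior is isotropic. For a qubit with known diagonal, a prior invariant under diagonal unitaries is isotropic and $\Tr\rho_0^2<1$. So Theorem \ref{T:sic} contains Theorems 2 and 3 of \cite{PR}, without their symmetry assumptions and for any number of outcomes. \qed
\end{example}

\section{The case of a known subalgebra}

The conjecture of \cite{PR} was formulated for a known subalgebra $\iN=\bigoplus_jM_{d_j}\ot I_{m_j}$. We first determine which subalgebras can occur. A necessary condition of the following kind was found by Ohno and Petz \cite{Ohno,OP}; here it is evaluated for all subalgebras.

Let $F$ be the flip of $\bbbc^n\ot\bbbc^n$, and let $\Omega=\sum\sigma\ot\sigma$, where $\sigma$ runs over a self-adjoint orthonormal basis of $\iN$. The same sum over a basis of $M_n(\bbbc)$ is $F$. So (\ref{E:tight}) implies
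$$
\sum_it_iP_i\ot P_i=\frac1n\,I\ot I+\frac{n-1}{k}\,(F-\Omega).
$$
The left-hand side vanishes on the antisymmetric subspace. Hence $\Omega$ is a scalar there.

On the tensor square of the $j$th block, $\Omega$ is $1/m_j$ times the flip of the two factors $\bbbc^{d_j}$. On the product of two different blocks it is zero. On the antisymmetric subspace it therefore has the eigenvalue $1/m_j$ if $m_j\ge2$, the eigenvalue $-1/m_j$ if $d_j\ge2$, and the eigenvalue $0$ if there are at least two blocks. With several blocks, a single eigenvalue forces $d_j=m_j=1$ for all $j$. With one block it forces $d_1=1$ or $m_1=1$, and the latter is excluded by $k\ge1$.

\begin{theorem}\label{T:alg}
If a conditionally tight POVM exists for a known subalgebra $\iN$, then $\iN=\bbbc I$ or $\iN$ is maximal Abelian.
\end{theorem}

The first case was settled in Section 4, so the known diagonal remains. An invariant prior need not be isotropic here. To treat all of them we use a construction which is also the basis of the next two sections. Its phases are those of the mutually unbiased bases in \cite{Iv,WF}.

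\begin{lemma}\label{L:cp}
Let $N$ be a completely positive $n\times n$ matrix with $N\one=\lambda$, and put $M_{ab}=N_{ab}/(\lambda_a\lambda_b)$. There is a rank-one POVM $E^N$ with
$$
\la X,\tJ(E^N)X\ra=\sum_{a,b}M_{ab}X_{aa}X_{bb}+\sum_{a\ne b}M_{ab}|X_{ab}|^2 .
$$
\end{lemma}

\proof
Write $N=\sum_jy_jy_j^T$ with non-zero vectors $y_j\ge0$, and put $x_{ja}=(\one\cdot y_j)y_{ja}/\lambda_a$. Then $\sum_jx_j=\one$ and $\lambda\cdot x_j=(\one\cdot y_j)^2$. Take an odd prime $\ell$ with $n\le\ell<2n$. For $u,w\in\mathbb Z_\ell$ define
\begin{equation}\label{E:psi}
\psi_{juw}=\frac1\ell\sum_a\sqrt{x_{ja}}\;z_a\,e_a,\qquad z_a=\exp\big(2\pi\im(ua+wa^2)/\ell\big).
\end{equation}
The mean of $z_a\bar z_b$ over $u,w$ is $\delta_{ab}$. The mean of $z_a\bar z_bz_c\bar z_d$ is $1$ if $\{a,c\}=\{b,d\}$ and $0$ otherwise, because the sum and the sum of squares determine an unordered pair modulo $\ell$.

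Therefore $\sum_{u,w}|\psi_{juw}\ra\la\psi_{juw}|=\Diag(x_j)$, and these rank-one matrices form a POVM. The probabilities at $\rho_0$ are $(\one\cdot y_j)^2/\ell^2$, and
$$
\sum_{u,w}\la\psi_{juw},X\psi_{juw}\ra^2=\frac1{\ell^2}\Big[\Big(\sum_ax_{ja}X_{aa}\Big)^2+\sum_{a\ne b}x_{ja}x_{jb}|X_{ab}|^2\Big].
$$
Dividing by the probabilities and summing over $j$ gives the formula. \qed

Now let the diagonal $\lambda$ be known and the prior invariant under diagonal unitaries. It is admissible by Lemma \ref{L:adm}. A conditionally tight POVM has $J=\id$, and one exists for every $n$: take $N=\lambda\lambda^T$. By (\ref{E:gamma}), the operator $G$ of Lemma \ref{L:equiv} is entrywise multiplication by the matrix $g$ with
$$
g_{ab}=\frac1{1-\gamma_{ab}}\quad(a\ne b),\qquad g_{aa}=0 ,
$$
and $\Tr GJ=\one^Tg\one$.

Let $E'$ be a rank-one POVM and let $x_i$ be the diagonal of $E_i'$. Write $x_i=p_i\one+y_i$ with $p_i=\lambda\cdot x_i$. Then $\lambda\cdot y_i=0$, $\sum_ip_i=1$ and $\sum_iy_i=0$. Consequently
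$$
\Tr GJ(E')=\sum_i\frac{x_i^Tgx_i}{p_i}=\one^Tg\one+\sum_i\frac{y_i^Tgy_i}{p_i}.
$$
So we have optimality if $g$ is negative semi-definite on $\lambda^\perp$.

Conversely, let $\lambda\cdot y=0$ and $y^Tgy>0$, with $y$ scaled so that $|y_a|\le1$. The matrix
$$
M=\one\one^T+yy^T=\tfrac12\sum_\pm(\one\pm y)(\one\pm y)^T
$$
is completely positive and $M\lambda=\one$. Lemma \ref{L:cp} gives a POVM with $\Tr GJ=\one^Tg\one+y^Tgy$, so optimality fails.

To make the condition explicit, put $\beta=\Tr\rho_0^2=\|\lambda\|^2$. The maximum of $y^T(\one\one^T-I)y$ over the unit vectors of $\lambda^\perp$ is $n-1-1/\beta$. If the $\gamma_{ab}$ are equal, then $g$ is a positive multiple of $\one\one^T-I$. In general the entries of $g-(\one\one^T-I)$ lie between $0$ and $\frac43\lambda_a\lambda_b$, so the norm of this matrix is at most $\frac43\beta$.

\begin{theorem}\label{T:diag}
Let the diagonal $\lambda$ be known and the prior invariant under diagonal unitaries. A conditionally tight POVM is optimal if and only if
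$$
\sum_{a\ne b}\frac{y_ay_b}{1-\gamma_{ab}}\le0\qquad\mbox{for all }y\in\bbbr^n\mbox{ with }\lambda\cdot y=0 .
$$
For an isotropic prior this is equivalent to $\beta=\Tr\rho_0^2\le1/(n-1)$. For any invariant prior it holds if $1/\beta\ge n-1+\frac43\beta$, and it fails if $1/\beta<n-1-\frac43\beta$.
\end{theorem}

The set $\Tr\rho_0^2\le1/(n-1)$ is the largest ball of states around $I/n$. It is the whole state space only for $n=2$, which explains why the known value does not appear in the qubit result of \cite{PR}.

\begin{example}
Let $\lambda=(3/4,1/8,1/8)$ and $y=(-1,3,3)$. Then $g_{12},g_{13}\le32/29$ and $g_{23}\ge1$, so $y^Tgy\ge138/29>0$. At this diagonal the seven-outcome POVM of \cite[Example 2]{PR} is not optimal for any invariant prior. \qed
\end{example}

\section{A nearly optimal POVM for every state}

In this section $\iA$ and the invertible $\rho_0$ are arbitrary. For $s\in[0,\infty)^n$ let $H_s$ be the operator of entrywise multiplication by
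$$
h_{ab}=\lambda_a\lambda_b(s_a+s_b).
$$
The argument of Gill and Massar \cite{GM} has the following weighted form.

\begin{lemma}\label{L:gm}
Every POVM satisfies $\Tr H_s\tJ(E)\le2\sum_a\lambda_as_a$.
\end{lemma}

\proof
We may assume that $E_i$ has rank one. If $x_i$ is its diagonal, then
$$
\la E_i,H_sE_i\ra=\sum_{a,b}h_{ab}x_{ia}x_{ib}=2p_i\sum_a\lambda_as_ax_{ia}.
$$
Divide by $p_i$ and use $\sum_ix_i=\one$. \qed

Note that $\tJ(E)\rho_0=I$ for every POVM. For $s_a=1/(2\lambda_a)$ the operator $H_s\tJ$ therefore has the eigenvector $\rho_0$ with eigenvalue $1$, and its other eigenvalues add up to at most $n-1$. This is the Gill--Massar inequality. We shall choose $s$ differently, so that the best information allowed by Lemma \ref{L:gm} can almost be realized by Lemma \ref{L:cp}.

The function
$$
2\sum_a\lambda_as_a-\sum_{a,b}\log(s_a+s_b)-\sum_a\log s_a
$$
is strictly convex on $(0,\infty)^n$ and tends to $+\infty$ at the boundary and at infinity. Its minimizer is the unique positive solution of
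\begin{equation}\label{E:s}
\lambda_a=\sum_{b=1}^n\frac1{s_a+s_b}+\frac1{2s_a}\qquad(1\le a\le n).
\end{equation}
(Without the diagonal terms, these are the equations of the maximum entropy weighted graph with given degrees \cite{HW}.) Multiplying by $2s_a$ and summing, we get
\begin{equation}\label{E:sum}
2\sum_a\lambda_as_a=n^2+n .
\end{equation}

Let $C$ be the Cauchy matrix $C_{ab}=1/(s_a+s_b)$ and put
$$
N=C+\Diag(C_{11},\dots,C_{nn}).
$$
Equation (\ref{E:s}) says that $N\one=\lambda$. Complete positivity follows from a classical factorization. Order the indices so that $s_1\le\dots\le s_n$, and iterate the identity
$$
\frac1{x+x'}=\frac{2s_j}{(x+s_j)(x'+s_j)}+\frac{x-s_j}{x+s_j}\cdot\frac{x'-s_j}{x'+s_j}\cdot\frac1{x+x'}
$$
for $j=1,\dots,n$. At $x=s_a$, $x'=s_b$ the last remainder vanishes, and we obtain
$$
C=\sum_{j=1}^ny_jy_j^T,\qquad y_{ja}=\frac{\sqrt{2s_j}}{s_a+s_j}\prod_{i<j}\frac{s_a-s_i}{s_a+s_i}.
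$$
These entries are zero for $a<j$ and non-negative for $a\ge j$.

Let $E^*$ be the POVM $E^N$. It consists of the matrices $e_{aa}/(2\lambda_as_a)$, which come from the diagonal term, and of the rank-one matrices given by (\ref{E:psi}) for the non-zero $y_j$. It has at most $4n^3+n$ outcomes. Since $C\ge0$, Lemma \ref{L:cp} gives
\begin{equation}\label{E:dom}
\tJ(E^*)\ge H_s^{-1}.
\end{equation}
Together with Lemma \ref{L:gm} and (\ref{E:sum}), this yields $\Tr\tJ(E^*)^{-1}\tJ(E)\le n^2+n$ for every POVM $E$.

This trace is the sum of $\la X,\tJ(E)X\ra$ over any basis that is orthonormal for the inner product defined by $\tJ(E^*)$. For that inner product $\rho_0$ is a unit vector orthogonal to the traceless matrices. So the basis can be chosen to contain $\rho_0$ and a basis of $\iB$. The vector $\rho_0$ contributes $1$, hence
\begin{equation}\label{E:key}
\Tr J(E^*)^{-1}J(E)\le n^2+n-1 .
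\end{equation}
By the inequality of the arithmetic and geometric means,
$$
\det J(E)\le\Big(\frac{n^2+n-1}{k}\Big)^k\det J(E^*).
$$

For an admissible prior, Lemma \ref{L:T} and the inequality $1-t\ge4^{-t}$ on $[0,1/2]$ give
\begin{equation}\label{E:prior}
4^{-(n-1)}\le D(E)\det J(E)=\det(\id-T)\le1
\end{equation}
whenever $J(E)$ is invertible. This compares $D(E)$ with $D(E^*)$.

When $m=0$ we can also give the optimal value. From $\tJ\rho_0=I$ and Cramer's rule we get $\det\tJ=n\det J$. Lemma \ref{L:gm} and (\ref{E:sum}) imply $\det H_s\tJ(E)\le(1+1/n)^{n^2}\le e^n$, while $\det H_s\tJ(E^*)\ge1$ by (\ref{E:dom}). Finally, $\det H_s=\prod_{a,b}h_{ab}$. We combine these facts with (\ref{E:prior}).

\begin{theorem}\label{T:main}
Let $\rho_0$ be any invertible state. The POVM $E^*$, which depends only on $\rho_0$, has the following property. For every known subspace of dimension $m$, every admissible prior with mean $\rho_0$ and every POVM $E$,
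$$
\left(\frac{D(E)}{D(E^*)}\right)^{1/k}\ge\frac{k}{n^2+n-1}\;4^{-(n-1)/k}\ge1-\frac3n-\frac m{n^2}.
$$
If $m=0$, then
$$
(4e)^{-n}\,\delta\le\inf_ED(E)\le\delta,\qquad\mbox{where}\quad\delta=n\prod_{a,b}\lambda_a\lambda_b(s_a+s_b).
$$
\end{theorem}

The last inequality in the first display uses $4^{-x}\ge1-x\ln4$ and $k=n^2-1-m$. For $\Gamma=0$ the power of $4$ can be omitted.

The $k$th root is the usual efficiency of a design: it is the fraction of copies with which $E$ could match $E^*$. So $E^*$ has efficiency at least $1-3/n$ for full tomography and at least $1-4/n$ for a known diagonal, however unequal the eigenvalues are. By Example \ref{X:min}, no positive lower bound uniform in $\rho_0$ holds for conditional SIC-POVMs.

\begin{example}
For $\rho_0=I/n$ we get $N=(I+\one\one^T)/(n^2+n)$. If $m=0$, then $J(E^*)=\frac n{n+1}\id$, so $E^*$ is tight and exactly optimal for unitarily invariant priors. If $n=\ell$ is an odd prime, it is the measurement of a complete set of mutually unbiased bases. \qed
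\end{example}

\begin{example}
Let $m=0$ and $\Gamma=0$. The Gill--Massar inequality gives the lower bound
$$
\delta_{\rm GM}=n(n+1)^{n^2-1}\prod_{a,b}\frac{\lambda_a+\lambda_b}2
$$
for $D$. Take $s_a$ proportional to $L^a$, define $\lambda$ by (\ref{E:s}), and let $L\to\infty$. Then $\lambda_as_a\to a$ and $2h_{ab}/(\lambda_a+\lambda_b)\to2\max(a,b)$. Hence
$$
\frac{\delta}{\delta_{\rm GM}}\to(n+1)^{1-n^2}\prod_{b=1}^n(2b)^{2b-1}.
$$
As $n\to\infty$, the $k$th root of this number tends to $\exp\int_0^12t\ln(2t)\,dt=2/\sqrt e>1$. So the Gill--Massar bound for the determinant cannot be approached even in large dimension. \qed
\end{example}

\section{The Hilbert--Schmidt and Bures errors}

Let $m=0$, and let $W$ be the quadratic form $\sum_{a,b}w_{ab}|X_{ab}|^2$ on the traceless matrices. We consider two weights:
$$
w_{ab}=1\quad\mbox{(Hilbert--Schmidt)},\qquad w_{ab}=\frac2{\lambda_a+\lambda_b}\quad\mbox{(Bures)}.
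$$
The second form is the quantum Fisher information, which is four times the Bures metric. The average error is $\Tr WJ^{-1}-\Tr W\Gamma$, so no condition on the prior is needed. The problem is to find the attainable Cram\'er--Rao bound
$$
R(\rho_0)=\inf_E\Tr WJ(E)^{-1}.
$$

Put $c_{ab}=\sqrt{w_{ab}h_{ab}}$, $S=\sum_{a,b}c_{ab}$ and $S_0=\sum_ac_{aa}$. This time we choose $s$ to maximize the concave function $S+S_0-\sum_a\lambda_as_a$ on $[0,\infty)^n$. The maximum exists, and all $s_a$ are positive there, because $c_{aa}$ has infinite derivative at $s_a=0$. The stationarity equations are
\begin{equation}\label{E:K}
\lambda_a=\sum_bK_{ab}+K_{aa},\qquad K_{ab}=\sqrt{\frac{w_{ab}\lambda_a\lambda_b}{s_a+s_b}} .
\end{equation}
Since $(s_a+s_b)K_{ab}=c_{ab}$, they imply $2\sum_a\lambda_as_a=S+S_0$.

The formula
$$
(x+x')^{-1/2}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-tx}e^{-tx'}\,dt
$$
shows that $K$ is completely positive for both weights; in the Bures case it is applied twice. Apply Lemma \ref{L:cp} to $N=K+\Diag(K_{11},\dots,K_{nn})$. Then $\tJ(E^N)$ dominates the entrywise multiplication by $K_{ab}/(\lambda_a\lambda_b)=w_{ab}/c_{ab}$. As in the proof of (\ref{E:key}), restriction to the traceless matrices can only decrease the trace of one positive form relative to another. Therefore
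\begin{equation}\label{E:up}
R(\rho_0)\le\Tr WJ(E^N)^{-1}\le S .
\end{equation}

For the lower bound, take any $E$ with invertible $J$. For $a\ne b$ let $j_{ab}$ be the mean of $\la\sigma,J\sigma\ra$ over the two unit vectors $\sigma=(e_{ab}+e_{ba})/\sqrt2$ and $\sigma=\im(e_{ab}-e_{ba})/\sqrt2$. From $\la\sigma,J^{-1}\sigma\ra\ge1/\la\sigma,J\sigma\ra$ and the convexity of $1/x$ we get
\begin{equation}\label{E:low}
\Tr WJ^{-1}\ge\sum_{a\ne b}\frac{w_{ab}}{j_{ab}} .
\end{equation}
Lemma \ref{L:gm} gives $\sum_{a\ne b}h_{ab}j_{ab}\le S+S_0$. By the Schwarz inequality,
\begin{equation}\label{E:low2}
R(\rho_0)\ge\frac{(S-S_0)^2}{S+S_0}\ge S-3S_0 .
\end{equation}

It remains to show that $S_0$ is small. The Gill--Massar inequality gives $\sum_{a\ne b}(\lambda_a+\lambda_b)j_{ab}/2\le n-1$. So (\ref{E:up}), (\ref{E:low}) and the Schwarz inequality imply
\begin{equation}\label{E:S}
S\ge\frac1{n-1}\Big(\sum_{a\ne b}\sqrt{w_{ab}(\lambda_a+\lambda_b)/2}\Big)^2 .
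\end{equation}

In the Hilbert--Schmidt case put $\tau=\sum_a\sqrt{\lambda_a}$. Then (\ref{E:S}) gives $S\ge(n-1)\tau^2$. From (\ref{E:K}) we have $\lambda_a\le\sqrt2\,\tau\sqrt{\lambda_a/s_a}$. Hence $c_{aa}=\lambda_a\sqrt{2s_a}\le2\tau\sqrt{\lambda_a}$ and $S_0\le2\tau^2$.

In the Bures case (\ref{E:S}) gives $S\ge n^2(n-1)$. Here $c_{aa}^2=2\lambda_as_a$, so $\sum_ac_{aa}^2=S+S_0\le2S$ and $S_0^2\le2nS$. In both cases we conclude that
\begin{equation}\label{E:S0}
S_0\le\frac{2S}{n-1}.
\end{equation}

For the Bures error the worst state can also be located. We have
$$
c_{ab}^2=\frac{\lambda_bc_{aa}^2+\lambda_ac_{bb}^2}{\lambda_a+\lambda_b}\le\max(c_{aa}^2,c_{bb}^2).
$$
If the $c_{aa}$ are ordered increasingly, then $S\le\sum_b(2b-1)c_{bb}$. The Schwarz inequality gives $S^2\le\frac13n(4n^2-1)(S+S_0)$, and by (\ref{E:S0})
$$
R(\rho_0)\le S\le\frac{n+1}{n-1}\cdot\frac{n(4n^2-1)}3 .
$$
In the other direction, Lemma \ref{L:gm} with $s=e_b$ shows that $\sum_{a:\,a\ne b}\lambda_aj_{ab}\le1$ for each $b$. If $\lambda_{a+1}\le\eps\lambda_a$ for all $a$, then (\ref{E:low}) yields
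$$
R(\rho_0)\ge\frac4{1+\eps}\sum_b\sum_{a<b}\frac1{\lambda_aj_{ab}}\ge\frac4{1+\eps}\sum_{b=1}^n(b-1)^2 .
$$
Letting $\eps\to0$ and collecting (\ref{E:up}), (\ref{E:low2}) and (\ref{E:S0}), we obtain the following.

\begin{theorem}\label{T:trace}
For the Hilbert--Schmidt and the Bures error, and for every invertible state $\rho_0$,
$$
\Big(1-\frac6{n-1}\Big)S\le R(\rho_0)\le S ,
$$
and the POVM $E^N$ satisfies $\Tr WJ(E^N)^{-1}\le S$. For the Bures error,
$$
\frac{2n(n-1)(2n-1)}3\le\sup_{\rho_0}R(\rho_0)\le\frac{n(n+1)(4n^2-1)}{3(n-1)} .
$$
\end{theorem}

The Gill--Massar bound for the Bures error is $(n+1)^2(n-1)$ at every invertible state. The true worst-case value is $(\frac43+o(1))n^3$. In terms of the mean squared Bures distance, the attainable worst-case Cram\'er--Rao coefficient is thus asymptotically $n^3/3$ and not $n^3/4$.

\section{Discussion and conclusions}

Conditional SIC-POVMs are optimal as long as the known parameters keep the mean state close to $I/n$. For admissible isotropic priors this includes the largest inscribed ball of states, for every known subspace (Theorem \ref{T:sic}). Only two kinds of subalgebras admit a conditional SIC-POVM (Theorem \ref{T:alg}), and optimality is decided for both of them with every invariant prior (Theorems \ref{T:sic} and \ref{T:diag}). For a known diagonal the conjecture of Petz and Ruppert fails beyond an explicit threshold, and the loss of efficiency is unbounded.

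Away from the centre, a good measurement depends on the spectrum of $\rho_0$. The POVMs of Theorems \ref{T:main} and \ref{T:trace} are obtained from a convex problem in $n$ variables, and for full tomography they lose only a fraction $O(1/n)$ of the copies, uniformly over the invertible states. The Fisher information per copy of an adaptive sequence of single-copy measurements is an average of operators $J(E)$. So for $\Gamma=0$ the lower bounds apply to adaptive schemes as well.

Some questions are left open. We have not found the exact optimum at a general state in a fixed dimension $n\ge3$, and for small $n$ our bounds leave a considerable gap. The threshold of Theorem \ref{T:diag} refers to all POVMs. Among those with exactly $k+1$ outcomes the conjecture also fails, by Example \ref{X:min}, but the threshold may be different. Finally, Theorem \ref{T:main} does not give efficiency close to $1$ when a positive fraction of the parameters is known.

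\end{document}
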